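\documentclass[letterpaper]{amsart}
\usepackage{amssymb,mathtools,amscd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\lie}{\mathfrak l}
\newcommand{\I}{\mathbf I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Cart}{\mathsf{Cart}}
\newcommand{\Fol}{\mathsf{Fol}}
\newcommand{\sint}{{\textstyle\int}}
\newcommand{\hq}{/\!\!/}
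\newcommand{\poly}{\Omega_{\mathrm{poly}}}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kan}{Kan}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\curv}{curv}

\begin{document}
\title[Exactness and full faithfulness of integration]{On the exactness and full faithfulness of the integration functor for $L_\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lie $\infty$-group, $L_\infty$-algebra, Kan fibration, smooth stack, Lie's second theorem}

\begin{abstract}
Rogers and Zhu proved that Henriques' functor from finite type Lie $n$-algebras to Lie $\infty$-groups is exact with respect to quasi-split fibrations. We show that an $L_\infty$-morphism integrates to a Kan fibration if and only if its linear term is surjective, and that these morphisms form the largest class for which exactness holds. We then prove Lie's second theorem for this functor: for every $n\le\infty$, it identifies the space of morphisms between two Lie $n$-algebras with the space of pointed maps between the corresponding smooth stacks. Finally, we determine the essential image. Together with the version of Lie's third theorem due to Rogers and Wolfson, this gives an equivalence between the $\infty$-category of finite type Lie $\infty$-algebras and that of the pointed stacks presented by finite-dimensional Lie $\infty$-groups of contractible shape.
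\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
A Lie $n$-algebra, for $1\le n\le\infty$, is a real $L_\infty$-algebra living in degrees $0\le k<n$. It has finite type if each degree is finite-dimensional. Its global counterpart is a Lie $\infty$-group: a simplicial Banach manifold with one vertex whose horn projections are surjective submersions. Henriques \cite{Hen} passes from the first to the second by a smooth version of Sullivan's realization \cite{Sul}. The $m$-simplices of his Lie $\infty$-group $\sint L$ are the flat $L$-valued differential forms on $\Delta^m$.

Rogers and Zhu \cite{RZ} compared the homotopy theories on the two sides. By their main theorem \cite[Thm.\ 9.16]{RZ}, integration preserves weak equivalences, takes quasi-split fibrations to Kan fibrations, and preserves pullbacks along them. A fibration $f\colon L\to L'$ is quasi-split when it is onto in homology and the Lie algebra $H_0(L)$ is the direct product of $H_0(L')$ with the kernel. This excludes the projection of the Heisenberg algebra onto $\R^2$, as well as the path fibrations out of which Postnikov towers are built. Rogers and Zhu leave open whether a larger class will do \cite[Rmk.\ 9.11]{RZ}, and they present their theorem as a first step towards Lie's second theorem.

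Much of the surrounding theory is now available. Rogers and Wolfson \cite{RW} proved Lie's third theorem: $\sint L$ always has a finite-dimensional model. Following \v{S}evera \cite{Sev}, differentiation functors have been constructed by Rogers \cite{Rog25} and by Cabrera and del Hoyo \cite{CdH}, and the latter authors prove a van Est theorem. As for morphisms, Noohi \cite{Noo} integrated them in the case of crossed modules. Nuiten's thesis \cite{Nui} treats van Est's theorem and the integration of morphisms for derived stacks under connectivity hypotheses, in terms of derived differentiation. Rogers and Wolfson announce in \cite{RW} a sequel deducing Lie's second theorem from the functor of \cite{Rog25}; to our knowledge it has not appeared. The approach taken here uses no differentiation functor and imposes no bound on degrees.

\subsection{Summary of main results}
In Theorem \ref{thm:kan}, we show that $\sint f$ satisfies the Kan condition in dimension $m$ if and only if the linear term $f_1$ is onto in degrees $<m$. Hence $\sint f$ is a Kan fibration precisely when $f_1$ is surjective. It follows (Thm.\ \ref{thm:exact}) that integration is exact with respect to all surjective morphisms, and with respect to no larger class. This settles the question in \cite[Rmk.\ 9.11]{RZ}.

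Our main result is Theorem \ref{thm:lie2}. For all finite type Lie $\infty$-algebras $L$ and $L'$, integration gives a weak homotopy equivalence
\[
\Map(L,L')\xrightarrow{\ \simeq\ }\Map_*\bigl(\sint L,\sint L'\bigr),
\]
where the right-hand side is the space of pointed maps of smooth stacks. Thus every generalized morphism $\sint L\leftarrow X\to\sint L'$ is, as a map of pointed stacks, the integral of an $L_\infty$-morphism that is unique up to homotopy. Also, $\sint L$ and $\sint L'$ are Morita equivalent only when $L$ and $L'$ are quasi-isomorphic.

In Theorem \ref{thm:image}, we combine these results to construct a right adjoint to integration, on a class of stacks which includes every finite-dimensional Lie $\infty$-group. The counit is a covering, and it is an equivalence exactly when the shape (i.e.\ the underlying homotopy type) is contractible. This yields the equivalence of $\infty$-categories stated in the abstract (Cor.\ \ref{cor:corr}) and a version for each finite $n$ (Cor.\ \ref{cor:n}).

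We note two limits to these statements. Mapping spaces between Lie $\infty$-groups are computed in smooth stacks, and we do not compare them with those of the simplicial localization in \cite{RZ}. We also do not identify our right adjoint with the differentiation functors mentioned above.

\subsection{Outline of paper}
Section \ref{sec:prelim} fixes notation. In Section \ref{sec:fib}, we linearize the Maurer--Cartan equation by means of the integral transformation of \v{S}evera and \v{S}ira\v{n} \cite{SS}, and deduce the results on fibrations. In Section \ref{sec:stacks}, we show that $\sint L$ already satisfies descent.

Section \ref{sec:mor} contains the proof of the main theorem. The idea is to work on a site of foliations. There the space of pointed maps becomes a Maurer--Cartan space with nilpotent coefficients, and it can be computed one form degree at a time. The essential image is the subject of Section \ref{sec:image}.

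\section{Lie $n$-algebras and Maurer--Cartan elements}\label{sec:prelim}
In this section, we collect notation and standard facts. All Lie $n$-algebras are of finite type, and all morphisms are weak $L_\infty$-morphisms.

\subsection{Coordinates}
The Chevalley--Eilenberg algebra $(\CE(L),\delta)$ is freely generated by the dual of the suspension of $L$. We write $\overline{\CE}(L)$ for its part of positive degree. A morphism $f\colon L\to L'$ is a cdga morphism $f^*\colon\CE(L')\to\CE(L)$, whose linear part is dual to the chain map $f_1$. We call $f$ \textbf{surjective} iff $f_1$ is onto in every degree.

By \textbf{coordinates} on $L$ we mean homogeneous free generators $\xi^i$ of $\CE(L)$. Any homogeneous basis of $\overline{\CE}(L)$ modulo decomposables will serve. The coordinates of degree $k\ge1$ correspond to a basis of $L_{k-1}$, and $\delta\xi^i=C^i(\xi)$ is a polynomial with no constant term.

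Let $B$ be a non-negatively graded cdga, possibly without unit. A \textbf{tuple} in $B$ is a family $a=(a^i)$ with $|a^i|=|\xi^i|$, and its curvature is $\curv^i(a)=da^i-C^i(a)$. The tuples of curvature zero form the set $\MC(L\otimes B)$, which is $\Hom_{\mathrm{cdga}}(\CE(L),B)$ when $B$ is unital. Writing $\partial_j$ for the left derivative in $\xi^j$, the equation $\delta^2=0$ gives the Bianchi identity
\begin{equation}\label{eq:bianchi}
d\,C^i(a)=\sum\nolimits_j\curv^j(a)\,(\partial_jC^i)(a).
\end{equation}

\subsection{Integration and mapping spaces}
Fix $r\ge1$, and let $\Omega_r(\Delta^m)$ be the Banach algebra of $C^r$ forms whose differential is also $C^r$. Then $(\sint L)_m=\MC(L\otimes\Omega_r(\Delta^m))$, a submanifold of the Banach space of tuples \cite[Rmk.\ 9.2]{RZ}.

Lie $\infty$-algebras form a simplicial category in the usual way \cite{Hin,DHR}, with
\[
\Map(L,L')_k=\MC\bigl(L'\otimes\overline{\CE}(L)\otimes\poly(\Delta^k)\bigr).
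\]
Its homotopy equivalences are the quasi-isomorphisms. This is what we mean by the $\infty$-category of Lie $\infty$-algebras. Integration is a simplicial functor: a $k$-simplex $\phi$ acts on $(a,\theta)\in(\sint L)_m\times\Delta^k_m$ by
\begin{equation}\label{eq:action}
(a,\theta)\longmapsto(a\otimes\theta^*)\circ\phi .
\end{equation}
We will also use the minimal model theorem \cite[Sec.\ 4.5]{Kon}: $L$ is isomorphic to the product of a Lie $\infty$-algebra with $\ell_1=0$ and an acyclic complex with no brackets.

\subsection{Complexes of simplicial vector spaces}
Recall that a surjection of simplicial vector spaces is a Kan fibration, and that Moore's formula fills horns by a linear combination of faces and degeneracies.

\begin{definition}
A cochain complex $N^*_\bullet$ of simplicial vector spaces is \textbf{regular} iff each $N^p_\bullet$ is contractible and each simplicial operator is a quasi-isomorphism. We write $Z^pN$ for its simplicial vector space of $p$-cocycles.
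\end{definition}

\begin{lemma}\label{lem:regular}
\mbox{}
\begin{enumerate}
\item Every simplicial module over $\poly^0(\Delta^\bullet)$ is contractible.
\item If $N$ is regular, then $\pi_iZ^pN\cong H^{p-i}(N_0)$, naturally in $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The homotopy groups in (1) are modules over $\pi_0\poly^0(\Delta^\bullet)$. This ring is zero, because the coordinate on $\Delta^1$ joins $0$ to $1$. For (2), let $B^p$ denote the coboundaries. The sequence $Z^{p-1}\to N^{p-1}\to B^p$ gives $\pi_0B^p=0$ and $\pi_iB^p\cong\pi_{i-1}Z^{p-1}$. Since $Z^p/B^p$ is simplicially constant, $\pi_0Z^p=H^p$ and $\pi_iZ^p=\pi_iB^p$ for $i>0$.
\end{proof}

\section{Integrating fibrations}\label{sec:fib}
In this section, we determine which morphisms integrate to Kan fibrations.

\subsection{Linearizing the Maurer--Cartan equation}
The transformation $\kappa$ below is due to \v{S}evera and \v{S}ira\v{n} \cite[Sec.\ 4]{SS}, who trace it to Kuranishi. They show, for Lie $n$-algebroids, that it is an open embedding which turns the Maurer--Cartan equation into a linear one. We need to know that over a point it is bijective, and we need extra variables. So we include a proof.

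Let $\rho_t(y,x)=(y,tx)$ on $\R^l\times\R^m$, and let $S$ be a compact convex body stable under $\rho_t$ for $0\le t\le1$. Let $\iota$ be contraction with $\sum x_i\partial/\partial x_i$, and put
\[
h\omega=\int_0^1\rho_t^*\iota\omega\,\frac{dt}{t}.
\]
The operator $h$ is bounded on $C^r$ forms. It satisfies $dh+hd=1-\rho_0^*$, $\iota h=0$ and $\rho_0^*h=0$.

\begin{lemma}\label{lem:volterra}
Let $r\ge0$ and let $\alpha$ be a square matrix of $C^r$ one-forms on $S$. On column vectors of $C^r$ forms, define $T_\alpha u=\int_0^1\rho_t^*(\iota\alpha\cdot u)\,dt/t$. Then $1-T_\alpha$ is invertible. Its inverse commutes with $\iota$ and depends smoothly on $\alpha$.
\end{lemma}
\begin{proof}
The functions $\beta_t=t^{-1}\rho_t^*\iota\alpha$ are bounded in $C^r$ by a constant times $\|\alpha\|$. A change of variables gives $\rho_s^*T_\alpha u=\int_0^s\beta_t\,\rho_t^*u\,dt$. Iterating, we get $\|T_\alpha^N\|\le c'c^N/N!$ for some constants $c,c'$, so the Neumann series converges. Finally, $T_\alpha$ commutes with $\iota$ and is a bounded linear function of $\alpha$.
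\end{proof}

\begin{proposition}\label{prop:kappa}
Fix coordinates on $L$, and let $r\ge1$.
\begin{enumerate}
\item The map $\kappa(a)=a-hC(a)$ is a diffeomorphism of the Banach space of tuples of $C^r$ forms on $S$.
\item Let $b=\kappa(a)$. Then $a$ is Maurer--Cartan if and only if $\rho_0^*b$ is Maurer--Cartan and $b-\rho_0^*b$ is closed.
\end{enumerate}
\end{proposition}
\begin{proof}
We use a subscript $k$ for the part of a tuple indexed by the coordinates of degree $k$.

(1) Given $b$, we must solve $u=hC(b+u)$ for $u=a-b$. Any solution lies in $\ker\iota$, and for $u\in\ker\iota$ we have
\[
\iota\,C^i(b+u)=\sum\nolimits_j\iota b^j\,(\partial_jC^i)(b+u).
\]
If $|\xi^i|=k$, then $\partial_jC^i$ has degree $k+1-|\xi^j|\le k$. So it involves no coordinate of degree $>k$. It involves those of degree $k$ only when $|\xi^j|=1$, and then linearly with constant coefficients. The equation for $u_k$ therefore reads
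\[
u_k=T_\alpha u_k+hC_k(b+u_1+\dots+u_{k-1}),
\]
where $\alpha$ is linear in $b_1$. The last term lies in $\ker\iota$. By Lemma \ref{lem:volterra} and induction on $k$, there is a unique solution in $\ker\iota$, and it is smooth in $b$.

(2) Let $R=\curv(a)$. We have $\rho_0^*b=\rho_0^*a$. The homotopy formula and \eqref{eq:bianchi} give
\[
d(b-\rho_0^*b)=R-\rho_0^*R+h\Bigl(\sum\nolimits_jR^j(\partial_jC)(a)\Bigr).
\]
So $R=0$ implies both conditions. Conversely, the two conditions give $R=-h(\sum_j R^j(\partial_jC)(a))$, and in particular $\iota R=0$. Suppose that $R_1,\dots,R_{k-1}$ vanish, and let $|\xi^i|=k$. If $|\xi^j|>k$, then $\partial_jC^i$ is constant, so the $j$th term is killed by $\iota$. If $|\xi^j|=k$, then $(\partial_jC^i)(a)$ is a one-form. Hence $R_k=T_\alpha R_k$ for some $\alpha$, and $R_k=0$ by Lemma \ref{lem:volterra} with $r=0$.
\end{proof}

\begin{remark}\label{rmk:kappa}
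\mbox{}
\begin{enumerate}
\item Take $S=\Delta^m$ with the vertex $v_j$ as origin, and $l=0$. Then $\rho_0^*$ kills every tuple, so $\kappa$ identifies $(\sint L)_m$ with the Banach space of closed tuples. This is a diffeomorphism, since $da=C(a)$ is smooth in $a$. It commutes with restriction to every face through $v_j$.
\item Let $\Omega_U(F)$ denote the cdga of smooth families of smooth forms on an affine space $F$, parametrized by a manifold $U$. Such a family is a compatible system of smooth maps from $U$ to $C^r$ forms on $S$, for all $r$ and all large $S$. Hence $\kappa$ is a bijection on tuples in $\Omega_U(\R^l\times\R^m)$, and part (2) of the proposition holds there too.
\end{enumerate}
\end{remark}

\subsection{The Kan conditions}
Recall that $X\to X'$ satisfies $\Kan(m,j)$ iff the relative horn projection
\begin{equation}\label{eq:horn}
X_m\to X'_m\times_{\Hom(\Lambda^m_j,X')}\Hom(\Lambda^m_j,X)
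\end{equation}
has representable target and is a surjective submersion.

\begin{theorem}\label{thm:kan}
Let $f\colon L\to L'$ be a morphism of Lie $\infty$-algebras, and let $m\ge1$ and $0\le j\le m$. The following are equivalent:
\begin{enumerate}
\item $f_1$ is onto in degrees $0,\dots,m-1$.
\item For $\sint f$, the map \eqref{eq:horn} is isomorphic to a projection $V\times V'\to V$ of Banach spaces.
\item $\sint f$ satisfies $\Kan(m,j)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Throughout, $\kappa$ is centered at $v_j$, which lies on every face of the horn.

(1)$\Rightarrow$(2): Choose coordinates $\eta^i$ on $L'$. The elements $f^*\eta^i$ of degree $\le m$ are independent modulo decomposables, so we may include them among the coordinates on $L$. On simplices of dimension $\le m$, the map $\sint f$ then forgets the remaining coordinates. It commutes with $\kappa$, because $\delta f^*\eta^i=f^*\delta\eta^i$. Let $\cZ'_\bullet$ and $\cZ''_\bullet$ be the simplicial Banach spaces of closed tuples for the coordinates $f^*\eta^i$ and for the remaining ones. By Remark \ref{rmk:kappa}, the map \eqref{eq:horn} is isomorphic to
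\[
\cZ'_m\times\cZ''_m\to\cZ'_m\times\Hom(\Lambda^m_j,\cZ''_\bullet).
\]
Moore's formula provides a bounded linear section.

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1): Let $1\le k\le m$ and $y\in L'_{k-1}$. Choose a nonzero exact $k$-form $\omega$ supported in the interior of $\Delta^m$. The curve $a'_s=\kappa^{-1}(s\,y\otimes\omega)$ in $(\sint L')_m$ vanishes on the horn. Since \eqref{eq:horn} has a local section through $0$, there is a smooth curve $a_s$ in $(\sint L)_m$ with $a_0=0$ which maps to $a'_s$ for small $s$.

The velocities at $s=0$ satisfy
\[
f_1\dot a=\dot a',\qquad \dot a'=y\otimes\omega+hC'_{\mathrm{lin}}(\dot a'),
\]
where $C'_{\mathrm{lin}}$ is the linear part of the polynomials $\delta\eta^i$. The degree $p$ part of the last term depends only on $\dot a'_{p+1}$. By descending induction, $\dot a'_p=0$ for $p>k$ and $\dot a'_k=y\otimes\omega$. Evaluating at a point where $\omega\neq0$, we find that $y$ is in the image of $f_1$.
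\end{proof}

\subsection{The exactness of integration}
We recall the terminology of \cite[Defs.\ 2.7, 2.8]{RZ}. A class of fibrations is \textbf{distinguished} iff it contains the acyclic fibrations and the maps to the terminal object. A functor is \textbf{exact} with respect to such a class iff it preserves the terminal object and acyclic fibrations, takes members of the class to fibrations, and preserves pullbacks along them.

\begin{theorem}\label{thm:exact}
Let $1\le n\le\infty$. A morphism of Lie $n$-algebras integrates to a Kan fibration if and only if it is surjective. The surjective morphisms form a distinguished class, and integration is exact with respect to a distinguished class $S$ if and only if every member of $S$ is surjective.
\end{theorem}
\begin{proof}
The first claim is Theorem \ref{thm:kan}, and it gives the necessity in the last claim. Surjective morphisms are fibrations, and acyclic fibrations are surjective \cite[Thm.\ 8.3]{RZ}, so the class is distinguished. Integration preserves weak equivalences \cite[Thm.\ 9.15]{RZ}, and therefore acyclic fibrations.

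Now let $f\colon L\to L'$ be surjective and let $L''\to L'$ be arbitrary. Choosing coordinates as in the last proof, we see that $\CE(L)$ is a free graded commutative algebra over $\CE(L')$. Hence $\CE(L'')\otimes_{\CE(L')}\CE(L)$ is the Chevalley--Eilenberg algebra of a Lie $n$-algebra, which is the pullback. For any Banach manifold $U$,
\[
C^\infty\bigl(U,(\sint L)_m\bigr)=\Hom_{\mathrm{cdga}}\bigl(\CE(L),C^\infty(U,\Omega_r(\Delta^m))\bigr),
\]
and the right-hand side turns pushouts of cdgas into pullbacks.
\end{proof}

\section{Lie $\infty$-groups as smooth stacks}\label{sec:stacks}
In this section, we place $\sint L$ in the homotopy theory where its mapping spaces will be computed.

\subsection{Stacks and their shape}
Let $\Cart$ be the category of the spaces $\R^d$ and smooth maps, and let $\cO$ be the sheaf of smooth functions. For simplicial presheaves on any small category, $\Map$ denotes the derived mapping space for the objectwise weak equivalences, and $\Map_*$ its pointed version.

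A \textbf{stack} is a simplicial presheaf on $\Cart$ which satisfies hyperdescent for open covers. Stacks form an $\infty$-topos, the localization of simplicial presheaves at the stalkwise weak equivalences. A Lie $\infty$-group $X$ presents a pointed connected stack, the stackification of $U\mapsto C^\infty(U,X_\bullet)$. The weak equivalences of \cite{RZ} become equivalences of stacks. We use the following standard facts \cite{NSS2,Sch,HTT}.
\begin{itemize}
\item Limits of stacks are stacks, and stackification preserves finite limits.
\item Constant presheaves $\underline K$, the nerve $BG$ of a Lie group, and the Eilenberg--Mac Lane presheaves $K(\cO,k)$ are stacks.
\item Every stack is the limit of its Postnikov tower, since each $\R^d$ has finite covering dimension.
\end{itemize}
The \textbf{shape} $\Pi Y$ is the homotopy colimit of the spaces $Y(U)$. The functor $\Pi$ is left adjoint to $K\mapsto\underline K$, preserves finite products, and takes each $\R^d$ to a point.

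\subsection{Descent for $\sint L$}
It is convenient to have a model built from smooth forms, as in \cite{FSS}. Let $\A^m$ be the affine span of $\Delta^m$, and put
\[
\I L(U)_m=\MC\bigl(L\otimes\Omega_U(\A^m)\bigr).
\]
Formula \eqref{eq:action} makes $\I$ a simplicial functor, and restriction to $\Delta^m$ is a simplicial natural transformation $\I L\to\sint L$.

\begin{proposition}\label{prop:descent}
\mbox{}
\begin{enumerate}
\item If $f$ is surjective, then $\I f$ and $\sint f$ are objectwise Kan fibrations.
\item The map $\I L\to\sint L$ is an objectwise weak equivalence, and both presheaves are stacks.
\item The shape of $\sint L$ is contractible.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For $\sint f$, use Theorem \ref{thm:kan}(2). For $\I f$, the proof of that statement applies unchanged by Remark \ref{rmk:kappa}(2).

(2) Consider an objectwise fiber sequence $F\to Y\to Y'$ with $Y'$ objectwise connected. A map of such sequences which is an objectwise equivalence on $F$ and $Y'$ is one on $Y$. Applying this to stackification, we see that $Y$ is a stack whenever $F$ and $Y'$ are.

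First let $L=\g$ be a Lie algebra, with 1-connected group $G$. Flat connections on a simplex are the forms $\Gamma^{-1}d\Gamma$ \cite[Ex.\ 5.5]{Hen}. So $\I\g$ and $\sint\g$ are the quotients, by the free left action of $C^\infty(U,G)$, of
\[
\cG_\bullet(U)=C^\infty(U\times\A^\bullet,G)\quad\text{and}\quad\cG^r_\bullet(U)=C^\infty\bigl(U,C^{r+1}(\Delta^\bullet,G)\bigr).
\]
This gives a map between fiber sequences $\cG\to\I\g\to BG$ and $\cG^r\to\sint\g\to BG$. A simplex of $\Delta^1$ is an affine function $\lambda\colon\A^m\to\R$. The substitution $(u,t)\mapsto(\lambda(t)u,t)$ is thus a simplicial homotopy, which contracts $\cG(U)$ and $\cG^r(U)$ onto their values at $U=\R^0$. By smooth approximation, both of these values are equivalent to the singular complex of $G$. Hence $\cG\to\cG^r$ is an equivalence of presheaves which are constant up to homotopy, and (2) holds for $\g$.

In general, we use the minimal model theorem. The acyclic factor integrates in both models to a product of spaces of forms, which is contractible by Lemma \ref{lem:regular}(1). So assume $\ell_1=0$. The quotients $L^{\le k}=L/L_{>k}$ then form a tower of surjections, starting from a Lie algebra. For $k\ge1$, the fiber of the integral of $L^{\le k}\to L^{\le k-1}$ consists of the closed $L_k$-valued $(k+1)$-forms. By Lemma \ref{lem:regular} and the Poincar\'e lemma, the two models of this fiber are equivalent to each other and to $K(\cO\otimes L_k,k+1)$. So (2) holds for each $L^{\le k}$ by induction. It passes to the limit by (1).

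(3) The presheaf $\sint L$ is the homotopy colimit of the presheaves $(\sint L)_m$. Each of these is a Banach space by Remark \ref{rmk:kappa}. It therefore has a smooth contraction, so its shape is a point.
\end{proof}

\section{Integrating morphisms}\label{sec:mor}
In this section, we prove the main theorem. From now on, we identify $\I L$ and $\sint L$ as stacks.

\subsection{A site of foliations}
Let $\Fol$ be the category of pairs $(U,F)$, where $U\in\Cart$ and $F$ is one of the affine spaces $\R^m\cong\A^m$. A morphism $(U',F')\to(U,F)$ is a smooth map of the form $(u,x)\mapsto(\phi(u),\psi_u(x))$, with each $\psi_u$ affine. We have presheaves on $\Fol$ given by
\[
\Omega^q(U,F)=\Omega^q_U(F),\qquad X_L(U,F)=\MC\bigl(L\otimes\Omega_U(F)\bigr).
\]
The presheaf $X_L$ is pointed by $0$. For $q\ge0$, define functors
\[
p(U,F)=U,\qquad e_q(U)=(U,\R^q),\qquad r_q(U,F)=U\times\mathrm{Aff}(\R^q,F).
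\]
We write points of $r_q(U,F)$ as $(u,x,v_1,\dots,v_q)$, where $x\in F$ and the $v_s$ are vectors. Since $e_q$ is left adjoint to $r_q$, the restriction functor $e_q^*$ is left adjoint to $r_q^*$.

\subsection{The cohomology of $X_L$}
For a presheaf of sets $X$, let $H^i(X;-)$ be the right derived functors of $\Hom(X,-)$ on presheaves of real vector spaces. Equivalently, $H^i(X;M)=\pi_0\Map(X,K(M,i))$.

The next proposition is a van Est theorem for each form degree separately. Its degree zero part is an invariant-theoretic computation of the kind made by Freed and Hopkins \cite{FH}.

\begin{proposition}\label{prop:vanest}
Let $q\ge1$. Evaluation gives an isomorphism $\CE^q(L)\cong H^0(X_L;\Omega^q)$, and $H^i(X_L;\Omega^q)=0$ for $i>0$.
\end{proposition}
\begin{proof}
\underline{Step 1: $\Omega^q$ is a retract of $r_q^*\cO$.} Define $\jmath\colon\Omega^q\to r_q^*\cO$ by $\jmath\omega(u,x,v)=\omega_{u,x}(v_1,\dots,v_q)$. A retraction sends a function $g$ to the antisymmetrization of the multilinear expression
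\[
\partial_{t_1}\cdots\partial_{t_q}\big|_{t=0}\ g(u,x,t_1v_1,\dots,t_qv_q).
\]
It is natural because morphisms in $\Fol$ act linearly on the $v_s$. So $\jmath$ is injective on cohomology.

For $W\in\Cart$ and a presheaf $M$ on $\Cart$, put $M^W(U)=M(W\times U)$. Let $\sigma\colon r_q^*M\to r_q^*(M^\R)$ be pullback along $(t,u,x,v)\mapsto(u,x,tv)$. Let $\lambda\colon\cO^\R\to\cO$ take the coefficient of $t^q$ in the Taylor series at $t=0$. Then $\lambda\sigma\jmath=\jmath$.

\underline{Step 2: Passing to $\Cart$.} Let $E=e_q^*X_L$, so that $E(U)=\MC(L\otimes\Omega_U(\R^q))$. The functors $r_q^*$ and $(-)^W$ are exact and have exact left adjoints, so they preserve injective resolutions. Hence
\[
H^*(X_L;r_q^*M)=H^*(E;M),\qquad H^*(E;M^W)=H^*(W\times E;M).
\]
Under these identifications, $\sigma$ becomes pullback along
\[
\mu\colon\R\times E\to E,\qquad\mu(t,a)=\rho_t^*a .
\]
Indeed, this holds in degree zero for every $M$, and thus on an injective resolution. So $H^*(X_L;\Omega^q)$ embeds in the subspace of $H^*(E;\cO)$ fixed by $\lambda_*\mu^*$.

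\underline{Step 3: Vanishing.} By Remark \ref{rmk:kappa}(2), $\kappa$ identifies $E$ with the presheaf of closed tuples on $\R^q$. This identification commutes with pullback by families of linear maps. For a family $b$ of closed tuples, Taylor's formula gives
\[
\rho_t^*b=\sum_{w=1}^qt^wb_{(w)}+t^{q+1}\tilde b(t),
\]
where $\tilde b(t)$ is a smooth family of closed tuples. The $b_{(w)}$ lie in the finite-dimensional space $V$ of closed tuples whose coefficients are polynomials of degree $\le q$. Define
\[
\Phi\colon\R^2\times E\to E,\qquad\Phi(t,s,b)=\sum_{w=1}^qt^wb_{(w)}+s\,\tilde b(t).
\]
Let $\gamma_1(t)=(t,t^{q+1})$ and $\gamma_0(t)=(t,0)$. Then $\mu=\Phi\circ(\gamma_1\times\mathrm{id})$, while $\mu_0=\Phi\circ(\gamma_0\times\mathrm{id})$ factors through $V$. The two curves agree to order $q$, so $\lambda\gamma_1^*=\lambda\gamma_0^*$ as maps $\cO^{\R^2}\to\cO$. Therefore
\begin{equation}\label{eq:jet}
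\lambda_*\mu^*=\lambda_*\mu_0^*\quad\text{on }H^*(E;\cO).
\end{equation}
The presheaf $V$ is representable, so it has no higher cohomology. Hence $\mu_0^*$ vanishes in positive degrees, and $H^i(X_L;\Omega^q)=0$ for $i>0$.

\underline{Step 4: Degree zero.} A natural map $\eta\colon X_L\to\Omega^q$ is determined by the function $g$ on $E$ which gives the coefficient of $dx_1\cdots dx_q$ in $\eta(a)$ at the origin. We regard $g$ as a function of $b=\kappa(a)$. By \eqref{eq:jet}, $g(b)$ is the coefficient of $t^q$ in $g(\sum t^wb_{(w)})$. So it is a polynomial in finitely many Taylor coefficients $\partial^\alpha b^i_I(0)$.

Naturality gives $g(A^*b)=\det(A)\,g(b)$ for linear $A$. Taking $A$ diagonal, we may discard each monomial in which some index $1,\dots,q$ fails to occur exactly once among the $\alpha$'s and $I$'s. Taking $A$ to be a permutation, we may antisymmetrize the remaining monomials. Up to a constant, each then becomes the coefficient at $0$ of a wedge product of forms $d^{|\alpha|}b^i$. As $b$ is closed, only the products with all $\alpha$ empty survive. Finally $b(0)=a(0)$. So $\eta$ is evaluation of an element $c\in\CE^q(L)$.

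For injectivity, suppose that the monomial $\xi^{i_1}\cdots\xi^{i_s}$ occurs in $c$. Partition $\{1,\dots,q\}$ into blocks $I_t$ of size $|\xi^{i_t}|$, and let $b^i=\sum_{t:\,i_t=i}dx_{I_t}$. For $a=\kappa^{-1}(b)$, only this monomial contributes to the value of $c$ at the origin, and its contribution is nonzero.
\end{proof}

\subsection{Maurer--Cartan spaces with nilpotent coefficients}
The following is a variant of the Goldman--Millson theorem. The proof follows the usual pattern; compare \cite{Get,DR}.

\begin{definition}
A simplicial non-unital cdga $B_\bullet$ is \textbf{admissible} iff it is the total algebra of a bigraded algebra $\bigoplus_{q\ge1,\,p\ge0}B^{q,p}_\bullet$, its differential is the sum of $d'$ and $d''$ of bidegrees $(1,0)$ and $(0,1)$, and each $(B^{q,*}_\bullet,d'')$ is regular.
\end{definition}

\begin{lemma}\label{lem:gm}
Let $B\to B'$ be a bigraded morphism of admissible algebras which is an isomorphism on $d''$-cohomology. Then $\MC(L\otimes B_\bullet)\to\MC(L\otimes B'_\bullet)$ is a weak equivalence of Kan complexes.
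\end{lemma}
\begin{proof}
Let $M_q=\MC(L\otimes B/B^{>q,*})$. Then $M_0$ is a point and $\MC(L\otimes B)=\lim M_q$. It suffices to show by induction that $M_q\to M_{q-1}$ is a Kan fibration and that $M_q\to M'_q$ is a weak equivalence.

The ideal $J=B^{q,*}$ of $B/B^{>q,*}$, graded by total degree, is killed by every element. Let $\sum_jc^i_j\xi^j$ be the linear part of $C^i$. Put
\[
N^p=\prod\nolimits_iJ^{|\xi^i|+p},\qquad(Dn)^i=dn^i-(-1)^p\sum\nolimits_jc^i_jn^j .
\]
This is the complex of linear maps from the indecomposables of $\CE(L)$ to $J$. So $N$ is regular, and $N\to N'$ is a quasi-isomorphism.

Suppose that $z\in Z^1N$ vanishes on a horn. Then it is a coboundary, by regularity. Since $N^0\to DN^0$ is a Kan fibration, we obtain:
\begin{equation}\label{eq:fill}
z=Dn\quad\text{for some $n\in N^0$ vanishing on the horn.}
\end{equation}

Let $\widetilde M$ consist of the tuples in $B/B^{>q,*}$ which reduce to elements of $M_{q-1}$. It is a principal $N^0$-bundle over $M_{q-1}$, so $\widetilde M\to M_{q-1}$ is an acyclic Kan fibration. By \eqref{eq:bianchi}, curvature is a map $\curv\colon\widetilde M\to Z^1N$. Its fiber over $0$ is $M_q$, and $\curv(a+n)=\curv(a)+Dn$.

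Given a horn in $\widetilde M$ and a filler $z$ of its curvature, fill the horn by some $a$. Applying \eqref{eq:fill} to $z-\curv(a)$, we can correct $a$ to a filler with curvature $z$. So $\curv$ is a Kan fibration. Likewise, given a horn in $M_q$ and a filler in $M_{q-1}$, lift the filler to $a\in\widetilde M$ and apply \eqref{eq:fill} to $-\curv(a)$. So $M_q\to M_{q-1}$ is a Kan fibration.

Finally, $\widetilde M\to\widetilde M'$ is a weak equivalence by induction, and $Z^1N\to Z^1N'$ is one by Lemma \ref{lem:regular}. Hence so is the map of fibers $M_q\to M'_q$.
\end{proof}

\subsection{Lie's second theorem}
Fix $L'$ and put $Y=\I L'$. Consider the presheaf of simplicial cdgas on $\Fol$
\[
\cA_m(U,F)=\Omega_U(F\times\A^m).
\]
It is bigraded by the degree $q$ along $F$ and the degree $p$ along $\A^m$. Let $\bar\cA$ be the ideal where $q\ge1$, so that $\cA_m/\bar\cA_m=\Omega_{U\times F}(\A^m)$. Define
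\[
\cY=\MC(L'\otimes\cA_\bullet),\qquad\bar\cY=\MC(L'\otimes\bar\cA_\bullet).
\]
Then $\bar\cY$ is the fiber of the evident map $\cY\to r_0^*Y$.

\begin{lemma}\label{lem:fiber}
The inclusion $p^*Y\to\cY$ is an objectwise weak equivalence, and $\cY\to r_0^*Y$ is an objectwise Kan fibration.
\end{lemma}
\begin{proof}
Choose an origin in $F$. As in Prop.\ \ref{prop:descent}, the substitution $(x,t)\mapsto(\lambda(t)x,t)$ is a simplicial homotopy which contracts $\cY(U,F)$ onto $Y(U)$.

For the second claim, take a $\Lambda^m_j$-horn in $\cY(U,F)$ and a filler of its image. We use $\kappa$ on $F\times\A^m$, scaling only $\A^m$ towards $v_j$. The operators $h$, $\rho_0^*$ and $\kappa$ commute with restriction to the faces of the horn, and with $\cA\to\cA/\bar\cA$.

By Prop.\ \ref{prop:kappa}, $\kappa$ takes the horn to $z+b_\Lambda$. Here $z$ is a Maurer--Cartan element pulled back from $F$, and $b_\Lambda$ is a horn of closed tuples vanishing on $F\times v_j$. It takes the filler to a closed tuple $b_0$ in $\cA_m/\bar\cA_m$. The surjection $\cA\to\cA/\bar\cA$ is a Kan fibration, so there is a family $w$ in $\cA_m$ which extends $hb_\Lambda$ and lifts $hb_0$. Then $dw$ extends $b_\Lambda$ and lifts $b_0$. In particular $\rho_0^*dw=0$. So $\kappa^{-1}(z+dw)$ is Maurer--Cartan, and it is the required filler.
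\end{proof}

For a simplicial presheaf $K$ on $\Fol$, define a simplicial presheaf on $\Cart$ by $|K|(U)_m=K(U,\A^m)_m$. The functor $|-|$ is simplicial, and it preserves objectwise weak equivalences and homotopy colimits. We have $|X_L|=\I L$ and $|p^*Y|=Y$. Restriction to the diagonal of $\A^m\times\A^m$ gives a retraction $|\cY|\to Y$ of $|p^*Y|\to|\cY|$.

\begin{lemma}\label{lem:real}
For every $K$, the composite $\Map(K,\cY)\to\Map(|K|,|\cY|)\to\Map(|K|,Y)$ is a weak equivalence.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:fiber}, it suffices to consider $\Map(K,p^*Y)\to\Map(|K|,Y)$. Both sides turn homotopy colimits in $K$ into homotopy limits. So we may assume that $K$ is represented by $(U,F)$. Then
\[
|K|(U')_m=C^\infty(U',U)\times C^\infty(U',F)^{m+1},
\]
and the projection $|K|\to U$ is an objectwise weak equivalence. The map in question is the equivalence $Y(U)\to\Map(|K|,Y)$ induced by this projection.
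\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:lie2}
For all finite type Lie $\infty$-algebras $L$ and $L'$, integration induces a weak equivalence
\[
\Map(L,L')\xrightarrow{\ \simeq\ }\Map_*\bigl(\sint L,\sint L'\bigr)
\]
onto the space of maps of pointed stacks.
\end{theorem}
\begin{proof}
By Prop.\ \ref{prop:descent}, we may replace $\sint$ by $\I$ and compute the right-hand side in presheaves. A $k$-simplex of $\Map(L,L')$ defines a map $X_L\times\Delta^k\to\bar\cY$ by the formula \eqref{eq:action}. The map of the theorem is then the composite
\[
\Map(L,L')\xrightarrow{\ \alpha\ }\Map_*(X_L,\bar\cY)\xrightarrow{\ \beta\ }\Map_*(X_L,\cY)\xrightarrow{\ \gamma\ }\Map_*(\I L,Y).
\]

Lemma \ref{lem:real}, applied to $K=X_L$ and to $K=*$, shows that $\gamma$ is a weak equivalence.

By Lemma \ref{lem:fiber}, $\beta$ is the homotopy fiber of a map to $\Map_*(X_L,r_0^*Y)\simeq\Map_*(e_0^*X_L,Y)$. There are no forms of positive degree on a point, so $e_0^*X_L=*$. Hence this space is contractible, and $\beta$ is a weak equivalence.

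It remains to treat $\alpha$. The value of $\bar\cY$ on the terminal object is a point, so we may ignore base points. Let $Q\to X_L$ be a projectively cofibrant replacement, and put
\[
B_k=\overline{\CE}(L)\otimes\poly(\Delta^k),\qquad B'_k=\Hom(Q\times\Delta^k,\bar\cA).
\]
Since $\bar\cY$ is objectwise Kan, $\MC(L'\otimes B'_\bullet)$ is a model for $\Map(X_L,\bar\cY)$. The map $\alpha$ is induced by the bigraded evaluation morphism $B\to B'$. We check the hypotheses of Lemma \ref{lem:gm}.

All the $B^{q,p}_\bullet$ and $B'^{\,q,p}_\bullet$ are contractible by Lemma \ref{lem:regular}(1). The $d''$-cohomology of $B^{q,*}_k$ is $\CE^q(L)$, concentrated in degree $p=0$.

By the Poincar\'e lemma with parameters, $(\cA^{q,*}_m,d'')$ is an objectwise resolution of $\Omega^q$. Lemma \ref{lem:regular} then shows that its presheaf $Z^p$ of $p$-cocycles is a $K(\Omega^q,p)$. For $p\ge1$, the surjection $d''\colon\cA^{q,p-1}\to Z^p$ is an objectwise fibration with contractible total space. So a map from the cofibrant object $Q\times\Delta^k$ to $Z^p$ lifts to $\cA^{q,p-1}$ exactly when it is null-homotopic. It follows that
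\[
H^p(B'^{\,q,*}_k,d'')=\pi_0\Map(Q\times\Delta^k,Z^p)=H^p(X_L;\Omega^q)
\]
for all $p\ge0$ and all $k$. Thus $B$ and $B'$ are admissible. By Prop.\ \ref{prop:vanest}, $B\to B'$ is an isomorphism on $d''$-cohomology. So $\alpha$ is a weak equivalence.
\end{proof}

\begin{cor}\label{cor:conservative}
A morphism $f$ is a quasi-isomorphism if and only if $\sint f$ is a weak equivalence. If $\sint L$ and $\sint L'$ are joined by a zigzag of weak equivalences of Lie $\infty$-groupoids, then $L$ and $L'$ are quasi-isomorphic.
\end{cor}
\begin{proof}
Quasi-isomorphisms integrate to weak equivalences by \cite[Thm.\ 9.15]{RZ}, and a fully faithful functor reflects equivalences. A zigzag gives an equivalence of stacks. It can be made pointed, because $(\sint L')(\R^0)$ is connected.
\end{proof}

\section{The essential image}\label{sec:image}
In this section, we use Theorems \ref{thm:exact} and \ref{thm:lie2} to attach a Lie $\infty$-algebra to a stack.

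\subsection{Coverings}
\begin{definition}
A map of stacks $Y\to Y'$ is a \textbf{covering} iff $Y(U')\simeq Y(U)\times_{Y'(U)}Y'(U')$ for every map $U\to U'$ in $\Cart$.
\end{definition}

Coverings are closed under composition, base change, and limits of diagrams of arrows. By descent in spaces \cite[Thm.\ 6.1.3.9]{HTT}, a covering satisfies
\begin{equation}\label{eq:cover}
Y\simeq Y'\times_{\underline{\Pi Y'}}\underline{\Pi Y}.
\end{equation}
Note also that a sheaf of sets on $\Cart$ is constant iff all of its germs are pulled back from $\R^0$. In particular, subsheaves and quotients of constant sheaves are constant.

\begin{lemma}\label{lem:cover}
Let $Y\to Y'$ be a map of pointed stacks.
\begin{enumerate}
\item If it is a covering, then $\Map_*(\sint L,Y)\simeq\Map_*(\sint L,Y')$ for every $L$.
\item If $Y'$ is connected and the homotopy sheaves of the fiber are constant, at every base point, then the map is a covering.
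\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Prop.\ \ref{prop:descent}(3), the space of pointed maps from $\sint L$ to any constant stack is contractible. Now apply \eqref{eq:cover}.

(2) Let $K$ be the value of the fiber on $\R^0$. The map from $\underline K$ to the fiber is an isomorphism on homotopy sheaves, hence an equivalence. So $Y\to Y'$ is pulled back from the universal bundle $\underline K\hq\Aut(\underline K)\to B\Aut(\underline K)$; see \cite{NSS1}. Constant presheaves are stacks, so $\Aut(\underline K)=\underline{\Aut K}$. The universal bundle is therefore a map of constant stacks, and such a map is a covering.
\end{proof}

\subsection{Stacks of Lie type}
\begin{definition}
A sheaf of groups $P$ is of \textbf{Lie type} iff there is a homomorphism $G\to P$, from a 1-connected finite-dimensional Lie group, whose kernel and whose sheaf of cosets are constant. A pointed connected stack is of \textbf{Lie type} iff all of its homotopy sheaves are.
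\end{definition}

The stack $\sint L$ is of Lie type. Indeed, let $G$ be the 1-connected group of $H_0(L)$. By \cite[Thm.\ 6.4]{Hen}, $\pi_1\sint L=G$, and for $k\ge2$ there is an exact sequence of sheaves
\begin{equation}\label{eq:les}
\underline{\pi_{k+1}G}\to\cO\otimes H_{k-1}(L)\to\pi_k\sint L\to\underline{\pi_kG}.
\end{equation}

\begin{proposition}\label{prop:lietype}
Every finite-dimensional Lie $\infty$-group $X$ presents a stack of Lie type.
\end{proposition}
\begin{proof}
Fix $k\ge1$ and let $P=\pi_kX$. Let $M=M_k$ be the sheaf of $k$-simplices all of whose faces are the base point $*$. Let $R$ be the sheaf of $(k+1)$-simplices $w$ with $d_0w,d_1w\in M$ and $d_iw=*$ for $i\ge2$. Every germ in $P$ lifts to $M$. Two germs in $M$ have the same image in $P$ iff they are the faces $d_0,d_1$ of a germ in $R$.

We assume inductively that $M$ is a manifold, starting from $M_1=X_1$. The maps $d_0,d_1\colon R\to M$ are base changes of horn projections. So $R$ is a manifold and both maps are submersions.

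\underline{Step 1: Lifting germs.} Let $(U,u)$ be a pointed object of $\Cart$. We claim:
\begin{enumerate}
\item[(a)] A germ $(U,u)\to P$ lifts to $M$ through any prescribed point over its value.
\item[(b)] A pair of germs $(U,u)\to M$ with the same image in $P$ lifts to $R$ through any prescribed point over its value.
\end{enumerate}
For (a), take any lift $\psi$, and choose $w\in R$ with $d_1w=\psi(u)$ and $d_0w$ the prescribed point. Lift $\psi$ along $d_1$ through $w$, and apply $d_0$.

For (b), let $K$ be the Kan complex of germs $(U,u)\to X_\bullet$. Evaluation at $u$ is a Kan fibration $K\to K'=X(\R^0)$, because the horn projections are submersions. It has a section, so it is onto on homotopy groups. The given pair defines a map $\partial\Delta^{k+1}\to K$ which has a filler. The induced fibration between the spaces of fillers in $K$ and in $K'$ is equivalent to $\Omega^{k+1}K\to\Omega^{k+1}K'$. It is onto on $\pi_0$, and hence on vertices.

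\underline{Step 2: Constant rank.} For $x\in M$, let $D_x\subseteq T_xM$ consist of the velocities of curves which are constant in $P$. By (b), we have $D_x=Td_0(\ker T_wd_1)$ for every $w$ with $d_0w=x$. So the corank of $(d_0,d_1)$ at $w$ is $c(x)=\dim T_xM/D_x$. Applying (b) at $w=s_0x$, we also see that if two germs with value $x$ have the same image in $P$, then their derivatives agree modulo $D_x$.

Given $x,x'\in M$, consider the left translation of $P$ which takes the class of $x$ to that of $x'$. By (a), it and its inverse lift to germs $(M,x)\to(M,x')$ and $(M,x')\to(M,x)$. These preserve $D$. By the last observation, they induce mutually inverse maps between $T_xM/D_x$ and $T_{x'}M/D_{x'}$. So $c$ is constant. The fiber $M_{k+1}$ of $(d_0,d_1)$ over $(*,*)$ is therefore a manifold, which continues the induction.

\underline{Step 3: A chart for $P$.} By the constant rank theorem, a neighborhood of $*$ in $R$ submerses onto a submanifold $\Sigma\subseteq M\times M$. It contains the diagonal near $(*,*)$, and its tangent space there is $\{(v,v'):v-v'\in D_*\}$. Choose a submanifold $T\subseteq M$ through $*$ whose tangent space is complementary to $D_*$. Near $(*,*)$, the transverse intersection $\Sigma\cap(M\times T)$ is the graph of a retraction $\varrho\colon M\to T$.

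By (b), pointed germs $\phi$ in $M$ and $\psi$ in $T$ have the same image in $P$ iff $\psi=\varrho\phi$. Together with (a), this shows that $(T,*)$ represents the functor of pointed germs $(U,u)\to(P,1)$. So $(T,*)$ is a local Lie group. By the classical third theorem of Lie, it is the germ of a 1-connected Lie group $G$. We obtain a local homomorphism $e$ from a neighborhood of $1\in G$ to $P$, which is bijective on pointed germs.

\underline{Step 4: Extension.} By the monodromy principle \cite[Ch.\ II]{Che}, $e$ extends to a homomorphism of abstract groups $G\to P(\R^0)$. The local sections $x\mapsto e(g)\,e(g^{-1}x)$, defined near $g$, agree on overlaps. So they define a map of sheaves $G\to P$. The identity $e(gzg^{-1})=e(g)e(z)e(g)^{-1}$ of germs at $z=1$ holds for $g$ near $1$, and hence for all $g$. Thus $G\to P$ is a homomorphism of sheaves. Since it is bijective on pointed germs, all germs of its kernel and of its sheaf of cosets are constant.
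\end{proof}

\subsection{The Lie correspondence}
The next proof climbs the Postnikov tower in the manner of Sullivan's construction of minimal models \cite{Sul}. Rogers and Wolfson \cite{RW} compare the $k$-invariants of $L$ and $\sint L$ for a given $L$; here we start from the stack.

\begin{theorem}\label{thm:image}
Let $Y$ be a stack of Lie type. There is a finite type Lie $\infty$-algebra $\lie(Y)$ and a pointed covering $\sint\lie(Y)\to Y$, which induces
\[
\Map(L,\lie(Y))\simeq\Map_*\bigl(\sint L,Y\bigr)\quad\text{for all }L.
\]
The covering is an equivalence if and only if $\Pi Y$ is contractible. If $Y$ is $n$-truncated, then $\lie(Y)$ may be taken to be a Lie $n$-algebra.
\end{theorem}
\begin{proof}
Let $Y_k=\tau_{\le k}Y$. We construct Lie $k$-algebras $L^{(k)}$ and compatible pointed coverings $\sint L^{(k)}\to Y_k$.

Let $G\to\pi_1=\pi_1Y$ be as in the definition of Lie type, and let $L^{(1)}=\g$ be the Lie algebra of $G$. The fiber $\cG$ of $\sint\g\to BG$ is constant, as we saw in the proof of Prop.\ \ref{prop:descent}. The homotopy sheaves of the fiber of $BG\to B\pi_1=Y_1$ are the coset sheaf and the kernel. By Lemma \ref{lem:cover}(2), both maps are coverings.

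Now suppose that $L^{(k)}$ is given, and let $W\to\pi=\pi_{k+1}Y$ be as in the definition. The commutator map of $W$ takes values in the constant kernel, so $W$ is a vector space. The action of $G$ on $\pi$ gives a map $G\times W\to\pi$. Its local lifts to $W$ form a torsor under the constant kernel. As $G\times W$ is 1-connected, there is a unique global lift sending $(1,0)$ to $0$. Uniqueness of lifts shows that this is a linear action of $G$ on $W$, for which $W\to\pi$ is equivariant.

By the classification of gerbes \cite[Sec.\ 7.2.2]{HTT}, $Y_{k+1}$ is the pullback of the zero section $B\pi_1\to K(\pi,k+2)\hq\pi_1$ along a pointed map from $Y_k$. Writing $W_{(i)}$ for a copy of $W$ in degree $i$, consider the surjection
\[
L'_W=\g\ltimes\bigl(W_{(k+1)}\xrightarrow{\ \mathrm{id}\ }W_{(k)}\bigr)\longrightarrow L_W=\g\ltimes W_{(k+1)} .
\]
A simplex of $\I L_W$ is a flat connection $\Gamma^{-1}d\Gamma$ together with a $W$-valued $(k+2)$-form $\nu$ such that $d(\Gamma\nu)=0$. A simplex of $\I L'_W$ is a flat connection together with an arbitrary $W$-valued $(k+1)$-form. So $\I L'_W\to\I L_W$ is the map
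\[
\cG\times_G\bigl(W\otimes\Omega^{k+1}_U(\A^\bullet)\bigr)\longrightarrow\cG\times_G\bigl(W\otimes\Omega^{k+2}_{U}(\A^\bullet)_{\mathrm{closed}}\bigr)
\]
induced by $d$. Forget the factor $\cG$, passing to homotopy quotients by $G$. By Lemma \ref{lem:regular}, this maps our arrow to the zero section $BG\to K(W,k+2)\hq G$. Composing with $G\to\pi_1$ and $W\to\pi$, we get the right-hand square of the diagram
\[
\begin{CD}
\sint L^{(k)} @>{\int\phi}>> \sint L_W @<<< \sint L'_W\\
@VVV @VVV @VVV\\
Y_k @>>> K(\pi,k+2)\hq\pi_1 @<<< B\pi_1 .
\end{CD}
\]
The middle vertical map is the composite
\[
\sint L_W\to K(W,k+2)\hq G\to K(\pi,k+2)\hq G\to K(\pi,k+2)\hq\pi_1 .
\]
Lemma \ref{lem:cover}(2) applies to each of these three maps, so the composite is a covering. The right vertical map is a covering for the same reason.

By Lemma \ref{lem:cover}(1) and Theorem \ref{thm:lie2}, there is a morphism $\phi\colon L^{(k)}\to L_W$ which makes the left-hand square commute up to pointed homotopy. Put $L^{(k+1)}=L^{(k)}\times_{L_W}L'_W$. Its underlying graded vector space is $L^{(k)}\oplus W_{(k)}$. By Theorem \ref{thm:exact} and Prop.\ \ref{prop:descent}(1), $\sint L^{(k+1)}$ is the homotopy pullback of the top row. We obtain a map $\sint L^{(k+1)}\to Y_{k+1}$ over the previous one, and it is a covering because it is a limit of coverings.

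The limit $\lie(Y)$ of the $L^{(k)}$ has finite type, and its integral is the homotopy limit of the $\sint L^{(k)}$. Since $Y\simeq\lim Y_k$, we get the required covering. If $Y$ is $n$-truncated, we stop at $L^{(n)}$. The formula for mapping spaces follows from Lemma \ref{lem:cover}(1) and Theorem \ref{thm:lie2}. The criterion for an equivalence follows from \eqref{eq:cover} and Prop.\ \ref{prop:descent}(3).
\end{proof}

Thus $\lie$ extends to a right adjoint of integration on stacks of Lie type.

\begin{cor}\label{cor:corr}
Integration is an equivalence from the $\infty$-category of finite type Lie $\infty$-algebras to the full subcategory of pointed stacks which have contractible shape and are presented by finite-dimensional Lie $\infty$-groups.
\end{cor}
\begin{proof}
By \cite[Thm.\ 1.1]{RW}, each $\sint L$ receives a weak equivalence from a finite-dimensional Lie $\infty$-group. So, by Prop.\ \ref{prop:descent}(3), it lies in this subcategory. Integration is fully faithful by Theorem \ref{thm:lie2}. It is essentially surjective by Prop.\ \ref{prop:lietype} and Theorem \ref{thm:image}.
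\end{proof}

\begin{cor}\label{cor:n}
Let $n<\infty$.
\begin{enumerate}
\item Let $X$ and $Y$ be stacks of Lie type, for example those presented by finite-dimensional Lie $\infty$-groups. If $\Pi X$ is $(n+1)$-connected and $Y$ is $n$-truncated, then $\Map_*(X,Y)\simeq\Map(\lie(X),\lie(Y))$.
\item The functor $L\mapsto\tau_{\le n}\sint L$ is an equivalence from finite type Lie $n$-algebras to $n$-truncated stacks of Lie type with $(n+1)$-connected shape.
\end{enumerate}
\end{cor}
\begin{proof}
By \eqref{eq:cover}, the fiber of any pointed covering $\sint L\to X$ is the constant stack on $\Omega\Pi X$. So if $\Pi X$ is $(n+1)$-connected, then $\sint\lie(X)\to X$ becomes an equivalence after applying $\tau_{\le n}$. This gives (1). It also shows that every stack as in (2) has the form $\tau_{\le n}\sint L$ for a Lie $n$-algebra $L$.

Conversely, let $L$ be a Lie $n$-algebra. By \eqref{eq:les}, the sheaves $\pi_k\sint L$ are constant for $k>n$. So $\sint L\to\tau_{\le n}\sint L$ is a covering with $n$-connected fiber. Hence $\tau_{\le n}\sint L$ has $(n+1)$-connected shape. By Lemma \ref{lem:cover}(1), we have $\lie(\tau_{\le n}\sint L)\simeq L$. Full faithfulness now follows from (1).
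\end{proof}

\begin{remark}
For $n=1$, $X=BG$ and $Y=BH$, the connectivity hypothesis says that $G$ is 1-connected, and (1) is the classical second theorem of Lie. For $n=2$, it matches the hypothesis in Noohi's theorem for crossed modules \cite[Thm.\ 9.2]{Noo}. Part (1) is also the statement here that is closest to Nuiten's results \cite{Nui}.
\end{remark}

\end{document}
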